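# A short proof of the classification of minimal Sym(n)- and Alt(n)-modules with an additive dimension

Claude

*Autonomous unpublished manuscript*

**Abstract.** Corredor, Deloro and Wiscons identified the faithful $\mathrm{Sym}(n)$- and $\mathrm{Alt}(n)$-modules of least additive dimension. We give a short, self-contained proof of their theorem, in all characteristics and with the same bounds on $n$. Counting eigenvalues gives one identity in the enveloping ring, and this identity gives an explicit covering by the standard module.

§ 1. Introduction — § 2. The context — § 3. The proof

## 1. Introduction

The faithful linear representations of least degree of the symmetric and alternating groups were determined by Dickson [Dic08] and Wagner [Wag76, Wag77], with a correction by James [Jam83]. The same question arises in model theory, for abelian groups which have a dimension but no scalars [BC08]. Corredor, Deloro and Wiscons [CDW21] introduced *modules with an additive dimension* to treat both situations together, and proved that the classical answer persists. Chin, Deloro, Wiscons and Yu [CDWY26] have since studied $\mathrm{Alt}(n)$ for $n\le 6$.

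This article reproves the theorem of [CDW21]. No result from these papers is assumed, not even the linear case. Beyond elementary algebra, we need only two textbook theorems of Wedderburn, stated in § 2.3.

### 1.1. The result

**Notation** (standard module). For an abelian group $L$, let $\mathrm{Sym}(n)$ act on $L^n=\bigoplus_i e_i\otimes L$ by permuting the coordinates, and put:

- $\mathrm{std}(n,L)=\{x\in L^n: x_1+\dots+x_n=0\}$;
- $Z(n,L)=\{(\ell,\dots,\ell):\ell\in\Omega_n(L)\}$, where $\Omega_n(L)=\{\ell\in L:n\ell=0\}$;
- $\overline{\mathrm{std}}(n,L)=\mathrm{std}(n,L)/Z(n,L)$.

The other terms in the statement are defined in § 2.

**Theorem** ([CDW21]). *Let $G$ be $\mathrm{Alt}(n)$ or $\mathrm{Sym}(n)$ with $n\geq 7$, and let $V\in\mathbf{Mod}(G,d,q)$ be a faithful, dc-irreducible module with $d<n$. When $G=\mathrm{Alt}(n)$ and $q=2$, require $n\ge 10$. Then $V$ has a dim-connected submodule $L$ for which, up to tensoring $V$ with the signature, the following holds.*

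| $q$ | $d$ | Structure of $V$ |
|:-:|:-:|:-:|
| $q>0$ and $q\mid n$ | $n-2$ | isomorphic to $\overline{\mathrm{std}}(n,L)$ |
| $q>0$ and $q\nmid n$ | $n-1$ | isomorphic to $\overline{\mathrm{std}}(n,L)$ |
| $q=0$ | $n-1$ | covered by $\mathrm{std}(n,L)$ |

*In the last case the covering has kernel $\langle\sum_{i=1}^{n-1}(e_i-e_n)\rangle\otimes K$ for some $K\le\Omega_n(L)$.*

### 1.2. Relation to earlier work

As in [CDW21], we show that small dimension forces a condition on permutations with disjoint supports, and that this condition determines the module. There are three simplifications.

- The original proof extends the action of $\mathrm{Alt}(n)$ to $\mathrm{Sym}(n)$ by building a geometry of lines and hyperplanes, proves uniqueness of the extension up to sign, and only then recognises the module. We write down the covering map directly, for both groups at once.
- The original dimension estimates use an induction starting from $\mathrm{Sym}(3),\dots,\mathrm{Sym}(6)$. In characteristic $2$ they also need the outer automorphism of $\mathrm{Sym}(6)$ and separate arguments for $n=10$ and $n=11$. We use no induction on $n$, and one count with $5$-cycles settles characteristic $2$ for every $n\ge10$.
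- All our counting takes place in a vector space, so no theory of coprime action or of quasi-direct sums is needed.

Several ideas are borrowed. The passage to a vector space is due to Borovik [Bor24, § 2] for elementary abelian $p$-groups of finite Morley rank. He suggested that it should work under weaker axioms; § 2.3 carries it out for additive dimensions, characteristic $0$ included. The subgroup $M$ of § 3.1, with the arguments for its centraliser and its non-triviality, comes from the first claim in the Extension Lemma of [CDW21]. In § 3.2, the use of a four-group and a twisted $\mathrm{Sym}(n-4)$ comes from their Geometrisation Lemma, and the eigenspace count for $\beta$ adapts their treatment of $n=7$. Bounding a degree by an orbit of characters of an abelian subgroup is a standard method; see for instance [LS74].

## 2. The context

We recall the definitions of [CDW21] (§§ 2.1 and 2.2), and then attach a linear representation to each dc-irreducible module (§ 2.3).

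### 2.1. Modules and additive dimensions

**Definition.** A *modular universe* is a subcategory of the category of abelian groups, with objects called *modules* and arrows called *compatible* maps, subject to the following.

- Modules are closed under finite products, under kernels and images of compatible maps, and under quotients $V/W$ where $W\le V$ are modules.
- The corresponding projections, diagonal maps, inclusions and quotient maps are compatible. So are addition $V\times V\to V$ and multiplication by any integer.
- Compatibility is preserved by taking products of maps, inverting a bijective map, factoring out a module contained in the kernel, and shrinking the target to a module containing the image.

An *additive dimension* assigns to each module a number $\dim V\in\mathbb N$ so that $\dim V=\dim\ker f+\dim\operatorname{im}f$ for every compatible $f\colon V\to W$.

A *submodule* is a subgroup which is a module. A *$G$-module* is a module on which $G$ acts by compatible maps, and a *$G$-submodule* is a $G$-invariant submodule.

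Since addition is compatible, finite sums of submodules are submodules and finite sums of compatible maps are compatible. In particular $\mathbb Z[G]$ acts compatibly on every $G$-module. Additivity for quotient maps and projections gives $\dim V=\dim W+\dim V/W$ and $\dim V^n=n\dim V$.

### 2.2. Connectedness, characteristic and irreducibility

**Definition.** A module $V$ is *dim-connected*, or *dc*, if all its proper submodules have smaller dimension. It has *characteristic* $p$ if it has prime exponent $p$, and *characteristic* $0$ if it is divisible. The class of dc $G$-modules of dimension $d$ and characteristic $q$ is written $\mathbf{Mod}(G,d,q)$. A dc $G$-module $V$ is *dc-irreducible* if its only dc $G$-submodules are $0$ and $V$.

**Connectedness Properties.** *Compatible images of dc modules are dc, and so are finite sums of dc submodules.*

*Proof.* A module is dc if and only if every compatible map from it to a $0$-dimensional module vanishes: consider kernels for one implication and quotient maps for the other. This condition passes to images and to sums. ∎

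We use these properties without further mention.

### 2.3. Linearisation

**Fact** (Wedderburn; see [Lam01, §§ 3, 10, 13]). *A non-zero finite-dimensional algebra over a field, in which any two non-zero ideals have non-zero product, is a matrix ring $M_m(D)$ over a division ring. A finite division ring is a field.*

**Matrix Lemma** (cf. [Bor24, § 2]). *Let $G$ be finite and $V\in\mathbf{Mod}(G,d,q)$ be non-zero and dc-irreducible. There are a division ring $D$ of characteristic $q$, commutative if $q>0$, and a $D$-linear representation $U$ of $G$ with $\dim_DU\le d$, such that $U$ and $V$ have the same annihilator in $\mathbb Z[G]$.*

*Proof.* Let $R$ be the image of $\mathbb Z[G]$ in $\operatorname{End}(V)$. A non-zero ideal $I$ of $R$ is finitely generated as a group, so $IV$ is a non-zero dc $G$-submodule, and $IV=V$. Hence any two non-zero ideals have non-zero product.

If $q>0$, put $\widetilde R=R$, a finite $\mathbb F_q$-algebra. If $q=0$, then $R$ is torsion-free because $V$ is divisible, and we put $\widetilde R=\mathbb Q\otimes R\supseteq R$. Every non-zero ideal of $\widetilde R$ meets $R$ non-trivially, so the Fact gives $\widetilde R\simeq M_m(D)$ with $D$ as required. Let $U=D^m$. It remains to see that $m\le d$.

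Choose non-zero integer multiples $x_1,\dots,x_m\in R$ of the diagonal matrix units, so that $x_ix_j=0$ exactly when $i\ne j$. Let $V_0=0$ and $V_j=x_1V+\dots+x_jV$. Then $x_j$ kills $V_{j-1}$ but not $V_j$. Thus $V_0<V_1<\dots<V_m$, and since these submodules are dc, their dimensions strictly increase. ∎

## 3. The proof

From now on $n\geq7$ and $G$ is $\mathrm{Alt}(n)$ or $\mathrm{Sym}(n)$. Permutations act on the left. A *bi-transposition* is a product of two disjoint transpositions. We study the following condition on an action of $G$:

$$(1-\alpha)(1-\gamma)=0\quad\text{for every bi-transposition $\alpha$ and $3$-cycle $\gamma$ with disjoint supports.}\tag{$*$}$$

The two factors commute, so on $V$ this says both that $\alpha$ centralises $(1-\gamma)V$ and that $\gamma$ centralises $(1-\alpha)V$. The Covering Lemma (§ 3.1) describes the modules satisfying $(*)$, and the Disjointness Lemma (§ 3.2) proves $(*)$ in small dimension.

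**Remarks.** Two elementary facts will be used freely.

- If $T$ generates a finite group $H$ acting on $V$, then $[H,V]:=\sum_{h\in H}(1-h)V$ equals $\sum_{t\in T}(1-t)V$. This follows from $1-gh=(1-h)+(1-g)h$.
- A set of $3$-cycles whose supports form a connected hypergraph on $X$ generates $\mathrm{Alt}(X)$. Indeed, let $|I|\ge3$, take distinct $a,b,x\in I$, and take distinct $y,z\notin I$. Then $\mathrm{Alt}(I)$ and $(y\,a\,b)$ generate $\mathrm{Alt}(I\cup\{y\})$, by comparing orders. Adjoining $(x\,y\,z)$ reduces to this case, since its powers conjugate $(x\,a\,b)$ to $(y\,a\,b)$ and $(z\,a\,b)$.

### 3.1. Covering by the standard module

This step needs no assumption on the characteristic or on the value of the dimension.

**Covering Lemma.** *Let $V$ be a faithful, dc-irreducible $G$-module satisfying $(*)$. Up to tensoring $V$ with the signature, there are a non-zero compatible image $L\le V$ of $V$ and a compatible, surjective $G$-morphism $\varphi\colon\mathrm{std}(n,L)\to V$ with $\ker\varphi\le Z(n,L)$.*

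*Proof.* Let $\alpha=(12)(45)$ and $\gamma=(123)$.

**Claim 1** (the line). *Up to tensoring, $V$ has a non-zero compatible image $L\le V$ which is killed by $1+\alpha$ and by $1+\gamma+\gamma^2$, and is centralised by every element of $G$ fixing both $1$ and $2$.*

*Proof of Claim.* Let $M=(1-\alpha)(1-\gamma)V$. As $\alpha$ inverts $\gamma$, it preserves $(1-\gamma)V$, so
$$M\le(1-\alpha)V\cap(1-\gamma)V.$$
Hence $1+\alpha$ and $1+\gamma+\gamma^2$ kill $M$. By $(*)$, the centraliser of $M$ contains $(46)(57)$ and the cycles $(3\,6\,i)$ for $7\le i\le n$. It then contains the conjugate $(345)$ of $(367)$, and therefore all of $\mathrm{Alt}(\{3,\dots,n\})$.

Suppose $M=0$, so that $\alpha$ centralises $(1-\gamma)V$. Conjugate by $\mathrm{Alt}(\{3,6,\dots,n\})$ and by $(14)(25)$, which commute with $\alpha$. We find that $\alpha$ centralises $(1-\gamma')V$ whenever $\gamma'$ is $(1\,2\,i)$ or $(4\,5\,i)$ with $i\notin\{1,2,4,5\}$. These cycles generate $\mathrm{Alt}(n)$, so $\alpha$ centralises $[\mathrm{Alt}(n),V]$. The latter is a non-zero dc $G$-submodule, hence equals $V$. This contradicts faithfulness, so $M\ne0$.

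If $G=\mathrm{Alt}(n)$, take $L=M$. If $G=\mathrm{Sym}(n)$, then $\tau=(12)$ commutes with $\alpha$ and inverts $\gamma$, so it preserves $M$. If $\tau$ centralises $M$, tensor $V$ with the signature and take $L=M$; otherwise take $L=(1-\tau)M$. Either way $\tau$ and $\alpha$ both act on $L$ as $-1$. So $L$ is centralised by $\tau\alpha=(45)$, and thus by $\mathrm{Sym}(\{3,\dots,n\})$. ◇

For $\ell\in L$ and $i\ne j$, define
$$\ell_{ij}=g\ell,\qquad\text{where $g\in G$ satisfies $g(1)=i$ and $g(2)=j$.}$$
By Claim 1 this does not depend on $g$. The map $\ell\mapsto\ell_{ij}$ is compatible and injective, and $h\ell_{ij}=\ell_{h(i)h(j)}$ for all $h\in G$.

**Claim 2** (the map). *There is a compatible, surjective $G$-morphism $\varphi\colon\mathrm{std}(n,L)\to V$ with $\varphi((e_i-e_j)\otimes\ell)=\ell_{ij}$.*

*Proof of Claim.* Claim 1 gives $\ell_{12}+\ell_{21}=0$ and $\ell_{12}+\ell_{23}+\ell_{31}=0$. As $G$ is $3$-transitive, for all distinct $i,j,k$ we have
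$$\ell_{ij}+\ell_{ji}=0\qquad\text{and}\qquad\ell_{ij}+\ell_{jk}+\ell_{ki}=0.$$
With the convention $\ell_{nn}=0$, it follows that $\ell_{ij}=\ell_{in}-\ell_{jn}$ whenever $i\ne j$. So the compatible map
$$\varphi(x_1,\dots,x_n)=\sum_{i<n}(x_i)_{in}$$
takes the required values. It is equivariant because the elements $(e_i-e_j)\otimes\ell$ generate $\mathrm{std}(n,L)$. Its image $\sum_{g\in G}gL$ is a non-zero dc $G$-submodule, hence is $V$. ◇

**Claim 3** (the kernel). *$\ker\varphi\le Z(n,L)$.*

*Proof of Claim.* If $x\in\ker\varphi$, then $\ker\varphi$ also contains
$$\bigl(1-(145)\bigr)\bigl(1-(123)\bigr)x=(e_1-e_4)\otimes(x_1-x_3).$$
Since $\ell\mapsto\ell_{14}$ is injective, $x_1=x_3$. The same applies to $gx$ for every $g\in G$, so all coordinates of $x$ are equal. ◇

The Covering Lemma follows. ∎

### 3.2. The Disjointness Lemma

In this subsection, dimensions are those of linear algebra.

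**Disjointness Lemma.** *Let $G$ act linearly on a vector space $U$ of dimension $m<n$ over a division ring $D$ of characteristic $q$. If $q=2$, suppose that $D$ is a field, and that $n\ge10$ or $G=\mathrm{Sym}(n)$. Then $U$ satisfies $(*)$.*

*Proof.* After renumbering the points, it suffices to show that $\gamma=(567)$ centralises $(1-\alpha)U$ for $\alpha=(12)(34)$.

**Claim 1** (four-groups). *The lemma holds if $q\ne2$.*

*Proof of Claim.* Commuting involutions are simultaneously diagonalisable over $D$, with eigenvalues $\pm1$. The four-group on $\{1,2,3,4\}$ thus gives a decomposition into weight spaces
$$U=U_0\oplus U_1\oplus U_2\oplus U_3,$$
where $U_0$ is its fixed space and $U_0\oplus U_1$ is the fixed space of $\alpha$. The cycle $(123)$ permutes $U_1,U_2,U_3$ cyclically; let $a$ be their common dimension. Every bi-transposition is conjugate to $\alpha$, so its $(-1)$-eigenspace has dimension $2a$.

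If $\gamma$ centralises $U_1$, then, as it commutes with $(123)$, it centralises $U_2\oplus U_3=(1-\alpha)U$. So suppose for a contradiction that $\gamma$ does not centralise $U_1$.

Let $\Sigma\le\mathrm{Alt}(n)$ be the copy of $\mathrm{Sym}(\{5,\dots,n\})$ obtained by multiplying its odd elements by $(12)$. It preserves $U_0$ and $U_1$, and its element $\beta=(12)(56)$ exchanges $U_2$ and $U_3$. Since $\gamma$ is a product of two $\Sigma$-conjugates of $\beta$, we have $\beta\ne\pm1$ on $U_1$. In particular $a\ge2$. Moreover, the $(-1)$-eigenspace of $\beta$ has dimension less than $a$ on $U_1$, and exactly $a$ on $U_2\oplus U_3$. Its total dimension is $2a$, so $U_0\ne0$. Thus $m\ge3a+1$.

Next, $\Sigma$ is faithful on $U_1$. Otherwise the kernel is a non-trivial normal subgroup of $\mathrm{Sym}(n-4)$ containing no $3$-cycle, so $n=8$ and the kernel contains $(56)(78)$. This bi-transposition commutes with $(123)$, so it centralises $U_1\oplus U_2\oplus U_3$. Hence $m\ge3a+2a\ge10$, which is absurd.

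Now $\Sigma$ contains an elementary abelian $2$-group of rank $r=\lfloor (n-4)/2\rfloor$. Since $\Sigma$ has trivial centre, none of its elements acts on $U_1$ as $-1$. Adjoining $-1$ gives an elementary abelian $2$-subgroup of $\mathrm{GL}(U_1)$ of rank $r+1$, and diagonalising it yields $a\ge r+1\ge(n-3)/2$. Therefore
$$m\ge3a+1\ge\frac{3n-7}{2}\ge n,$$
a contradiction. ◇

From here on $q=2$. Extending scalars, we take $D$ algebraically closed.

**Claim 2** ($5$-cycles). *The lemma holds if $n\ge10$.*

*Proof of Claim.* Let $k=\lfloor n/5\rfloor\ge2$, and let $c_1,\dots,c_k$ be any disjoint $5$-cycles. The group $E=\langle c_1,\dots,c_k\rangle$ is diagonalisable on $U$. Its normaliser $N$ in $\mathrm{Sym}(n)$ can permute the $c_i$ arbitrarily, and can replace any one of them by any of its non-trivial powers. So the characters $E\to D^\times$ which are non-trivial on exactly $j$ of the $c_i$ form a single $N$-orbit $X_j$, of size $\binom kj4^j$.

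Let $2\le j\le k$. Some $\chi\in X_j$ has $\chi(c_1)=\chi(c_2)$. It is fixed by a product of five transpositions exchanging $c_1$ and $c_2$, which is an odd element of $N$. Hence $N\cap\mathrm{Alt}(n)$ is still transitive on $X_j$. If one character in $X_j$ occurred in $U$, all of them would, giving
$$m\ge\binom kj4^j\ge\min(16k,4^k)\ge8k>5k+4\ge n.$$

So each character occurring in $U$ is non-trivial on at most one $c_i$. Thus $(1-c_1)(1-c_2)=0$ on $U$, for any two disjoint $5$-cycles $c_1,c_2$.

Choose disjoint $5$-element sets $I$ and $J$ containing the supports of $\alpha$ and $\gamma$ respectively. As $\mathrm{Alt}(5)$ is generated by its $5$-cycles, $\mathrm{Alt}(J)$ centralises $[\mathrm{Alt}(I),U]\ge(1-\alpha)U$. ◇

**Claim 3** (transpositions). *The lemma holds if $G=\mathrm{Sym}(n)$ and $7\le n\le9$.*

*Proof of Claim.* Let $p=5$ if $n\le8$, and $p=7$ if $n=9$. Let $\tau$ be a transposition and $W=(1-\tau)U$. Since $(1-\tau)^2=0$, we have $\dim W\le m/2<p-1$.

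The group $S\simeq\mathrm{Sym}(n-2)$ of permutations disjoint from $\tau$ acts on $W$. A $p$-cycle of $S$ is diagonalisable and is $S$-conjugate to all its non-trivial powers. If it acted non-trivially on $W$, it would have at least $p-1$ distinct eigenvalues there, which is too many. So the $p$-cycles of $S$ centralise $W$, and so does the group $\mathrm{Alt}(n-2)$ which they generate. In particular $\gamma$ centralises $(1-(12))U+(1-(34))U\ge(1-\alpha)U$. ◇

These claims cover all cases of the Disjointness Lemma. ∎

**Remark.** The bound $n\ge10$ is exactly the room needed for two disjoint $5$-cycles. It cannot be lowered, because $\mathrm{Alt}(9)$ has non-standard $8$-dimensional modules over $\mathbb F_2$ [Jam83].

### 3.3. Deducing the Theorem

*Proof of the Theorem.* The Matrix Lemma gives a linear representation $U$ of dimension at most $d<n$ with the same annihilator as $V$. By the Disjointness Lemma, $(*)$ holds on $U$, hence on $V$. After tensoring with the signature if necessary, the Covering Lemma gives a surjection $\varphi\colon\mathrm{std}(n,L)\to V$ with kernel inside $Z=Z(n,L)$.

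Being a non-zero compatible image of $V$, the module $L$ is dc, of positive dimension, and of characteristic $q$. Additivity for the sum map $L^n\to L$ gives $\dim\mathrm{std}(n,L)=(n-1)\dim L$.

- Suppose $q>0$ and $q\mid n$. Then $Z$ is the diagonal copy of $L$, so $\varphi(Z)$ is a dc $G$-submodule. It is centralised by $\mathrm{Alt}(n)$, so it is proper, hence zero. Thus $\ker\varphi=Z$, which gives $V\simeq\overline{\mathrm{std}}(n,L)$ and $d=(n-2)\dim L$.
- Suppose $q>0$ and $q\nmid n$. Then $Z=0$, so $V\simeq\overline{\mathrm{std}}(n,L)$ and $d=(n-1)\dim L$.
- Suppose $q=0$. Then $nL=L$, so $\dim Z=\dim\Omega_n(L)=0$ by additivity, and $d=(n-1)\dim L$. For $\ell\in\Omega_n(L)$ we have $(\ell,\dots,\ell)=\sum_{i<n}(e_i-e_n)\otimes\ell$. So the subgroup $\ker\varphi$ of $Z$ has the stated form.

In each case $d<n$ forces $\dim L=1$, which gives the value of $d$ in the table. ∎
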